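\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}

\title[The spectrum of a weighted rotation]{A short proof that the spectrum of a weighted rotation on $\Hol(\D)$ is a disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the operator
\[ Tf(z)=m(z)f(\beta z)\qquad (z\in\D) \]
on $\Hol(\D)$, where $|\beta|=1$, $\beta$ is not a root of unity, and the weight $m\not\equiv0$ has a zero in $\D$. Arendt, Bernard, C\'elari\`es and Chalendar proved that the Waelbroeck spectrum $\sigma_W(T)$ is a closed disc or the whole plane, and computed its radius. We give a short elementary proof. A similarity makes $|m|$ almost constant on a circle. One inclusion then follows from the Neumann series and the other from Pythagoras' theorem. The proof also shows that $\sigma(T)$ is the open disc of the same radius. Hence $\sigma_W(T)=\overline{\sigma(T)}$, which answers a question of these authors.
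\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The spectral theory of weighted rotations on spaces of holomorphic functions goes back to the work of Kamowitz \cite{Ka78} on the disc algebra. Later contributions include those of Gao and Zhou \cite{GZ} on Hardy and Bergman spaces and of Kitover and Orhon \cite{KO} on essential spectra. On the Fr\'echet space $\Hol(\D)$ of all holomorphic functions on the unit disc, rotations were studied by Bonet \cite{Bonet}, and weighted rotations by Arendt, Bernard, C\'elari\`es and Chalendar \cite{ABCC}. The purpose of this note is to give a simple proof of the main theorem of \cite{ABCC}.

Throughout, $\beta$ is a point of the unit circle $\T$ which is not a root of unity, $m\in\Hol(\D)$ is not identically zero, and
\[ T:\Hol(\D)\to\Hol(\D),\qquad (Tf)(z)=m(z)f(\beta z). \]
The topology of $\Hol(\D)$ is given by the norms $\|f\|_r:=\max_{|z|\le r}|f(z)|$, $0<r<1$. The \emph{resolvent set} $\rho(T)$ consists of those $\lambda\in\C$ for which $\lambda\Id-T$ is bijective, and $R_\lambda$ denotes the inverse. A point belongs to the \emph{Waelbroeck resolvent set} $\rho_W(T)$ if it has a neighbourhood $V\subset\rho(T)$ such that
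\[ \sup_{\lambda\in V}\|R_\lambda f\|_r<\infty\quad\text{for all } f\in\Hol(\D),\ 0<r<1. \]
The complements of these two sets are the \emph{spectrum} $\sigma(T)$ and the \emph{Waelbroeck spectrum} $\sigma_W(T)$. By definition, $\sigma_W(T)$ is closed and contains $\sigma(T)$. Put
\[ M_r:=\exp\Big(\frac1{2\pi}\int_0^{2\pi}\log|m(re^{it})|\,dt\Big)\quad(0<r<1),\qquad M_1:=\sup_{0<r<1}M_r. \]
The main result of \cite{ABCC}, Theorem~7.5 there, states that if $m$ has a zero in $\D$, then
\[ \sigma_W(T)=\{\lambda\in\C:|\lambda|\le M_1\}, \]
where the right-hand side is $\C$ if $M_1=\infty$. Its proof combines Kamowitz's asymptotics for the products $m(z)m(\beta z)\cdots m(\beta^{n-1}z)$, the rotational invariance of $\sigma_W(T)$, a spectral decomposition theorem in $\Hol(\D)$, and an argument on singular points of the resolvent.

We need none of these steps. In Section~\ref{sec:2} we replace $T$ by a similar operator whose weight has modulus close to $M_r$ on the circle $r\T$. In Section~\ref{sec:3} we read off both inclusions. For large $|\lambda|$ the Neumann series converges, and for $|\lambda|<M_1$ we write down a function which is not in the range of $\lambda\Id-T$. The tools are the formulas of Cauchy and Jensen, the maximum principle and Fej\'er's theorem. Since each $\lambda$ is treated separately, we obtain the more precise result
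\[ \sigma(T)=\{\lambda\in\C:|\lambda|<M_1\}. \]
This was shown for $m(z)=z$ in \cite[Example 7.7]{ABCC}, and we have not found the general case in the literature. It gives a positive answer to the question, raised just before that example, whether $\sigma_W(T)=\overline{\sigma(T)}$. Sections~\ref{sec:4} and~\ref{sec:5}, which are not needed for the main theorem, cover weights without zeros and elliptic automorphisms.

The two ideas that we combine are classical. Approximation by coboundaries of trigonometric polynomials is a standard way to prove Weyl's equidistribution theorem. The corresponding exact equation, whose solvability depends on the arithmetic of $\beta$, is used in \cite[Theorem 3.7]{ABCC}, and by Chalendar and Oger \cite{CO} to construct similarities of the kind used here. Our orthogonality argument adapts the usual proof that the spectrum of a non-unitary isometry of a Hilbert space contains $\D$. The closest results on Banach spaces are \cite[Proposition 2.2.5]{GZ}, where the disc is obtained on $H^2$ from Birkhoff's theorem and approximate eigenvectors built from reproducing kernels, and \cite[Corollary 6.10]{KO}, which uses the constancy of the Fredholm index on $H^\infty$. Neither is used below.

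\section{Reduction to a weight of almost constant modulus}\label{sec:2}

Write $m(z)=z^Nm_1(z)$ with $m_1(0)\neq0$, and let $\alpha_j$ be the zeros of $m_1$ in $\D$, repeated according to multiplicity. Jensen's formula \cite[15.18]{Ru} says that
\begin{equation}\label{eq:jensen}
M_r=|m_1(0)|\,r^N\prod_j\max\Big(1,\frac r{|\alpha_j|}\Big)\qquad(0<r<1).
\end{equation}
So $M_r$ is positive and non-decreasing in $r$. If $m(z_0)=0$, it is strictly increasing for $r>|z_0|$, and therefore $M_r<M_1$ for all $r<1$.

We call $r\in(0,1)$ \emph{regular} if $m$ has no zero on $r\T$. As $m$ has at most countably many zeros, there are regular radii arbitrarily close to $1$.

\begin{lem}\label{lem:flat}
Let $r$ be regular and $\varepsilon>0$. There is a zero-free $h\in\Hol(\D)$ such that the weight $w(z):=m(z)h(\beta z)/h(z)$ satisfies
\begin{equation}\label{eq:flat}
e^{-\varepsilon}M_r\le|w(z)|\le e^{\varepsilon}M_r\qquad(|z|=r).
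\end{equation}
\end{lem}

\begin{proof}
On $r\T$ the function $u:=\log|m|-\log M_r$ is real and continuous, with mean zero. By Fej\'er's theorem it is a uniform limit of real trigonometric polynomials with mean zero. Hence there is a polynomial $q(z)=\sum_{j=1}^nc_jz^j$ such that $|u-\re q|\le\varepsilon$ on $r\T$. Since $\beta^j\ne1$ for $j\ge1$, we may put
\[ p(z):=\sum_{j=1}^n\frac{c_j}{1-\beta^j}\,z^j,\qquad h:=e^p. \]
Then $p(z)-p(\beta z)=q(z)$, so $w=me^{-q}$. Thus $\log|w|-\log M_r=u-\re q$ on $r\T$, which gives (\ref{eq:flat}).
\end{proof}

The weight $w$ is holomorphic on $\D$ and has the same zeros as $m$. The operator $(Sf)(z):=w(z)f(\beta z)$ is similar to $T$, since
\begin{equation}\label{eq:sim}
T(hf)=h\,Sf\qquad(f\in\Hol(\D)).
\end{equation}

\section{The spectrum and the Waelbroeck spectrum for weights with a zero}\label{sec:3}

We can now prove the main result.

\begin{thm}\label{th:main}
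Assume that $m$ has a zero in $\D$. Then
\[ \sigma(T)=\{\lambda\in\C:|\lambda|<M_1\}\quad\text{and}\quad\sigma_W(T)=\{\lambda\in\C:|\lambda|\le M_1\}. \]
In particular, both sets equal $\C$ if $M_1=\infty$.
\end{thm}

Each half of (\ref{eq:flat}) gives one inclusion. The upper bound yields a direct proof of \cite[Proposition 7.2]{ABCC}. Here $m$ need not have a zero.

\begin{prop}\label{prop:out}
\begin{itemize}
\item[a)] If $|\lambda|>M_r$ for all $r<1$, then $\lambda\in\rho(T)$.
\item[b)] If $|\lambda|>M_1$, then $\lambda\in\rho_W(T)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $r$ be regular and $b>M_r$. Apply Lemma~\ref{lem:flat} with $e^\varepsilon M_r=b$. By the maximum principle, $\|Sf\|_r\le b\|f\|_r$. Since $T^nf=h\,S^n(f/h)$, we get
\begin{equation}\label{eq:power}
\|T^nf\|_r\le C\,b^n\|f\|_r\qquad(n\ge0,\ f\in\Hol(\D)),
\end{equation}
where $C=\|h\|_r\|1/h\|_r$ does not depend on $n$ or $f$.

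a) For every regular $r$ we can take $M_r<b<|\lambda|$ in (\ref{eq:power}). So the Neumann series $\sum_{n\ge0}\lambda^{-n-1}T^nf$ converges in $\Hol(\D)$ for every $f$. By telescoping, it defines a two-sided inverse of $\lambda\Id-T$.

b) Fix $M_1<b<b'<|\lambda|$. The neighbourhood $V:=\{\mu:|\mu|>b'\}$ of $\lambda$ lies in $\rho(T)$ by a). Summing the Neumann series with (\ref{eq:power}) gives
\[ \sup_{\mu\in V}\|R_\mu f\|_r\le\frac{C\|f\|_r}{b'-b}<\infty \]
for every regular $r$. The supremum is non-decreasing in $r$, so it is finite for every $r<1$.
\end{proof}

The lower bound in (\ref{eq:flat}) yields the opposite inclusion.

\begin{prop}\label{prop:in}
If $m(z_0)=0$ for some $z_0\in\D$ and $|\lambda|<M_1$, then $\lambda\Id-T$ is not surjective.
\end{prop}

\begin{proof}
Choose a regular $r$ so close to $1$ that $M_r>|\lambda|$ and $r^2>|z_0|$. By Lemma~\ref{lem:flat} with $\varepsilon$ small, we obtain a weight $w$ such that $|w|\ge|\lambda|$ on $r\T$ and $w(z_0)=0$. Equip $\Hol(\D)$ with the inner product
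\[ \langle f,g\rangle:=\frac1{2\pi}\int_0^{2\pi}f(re^{it})\overline{g(re^{it})}\,dt \]
and its norm $\|\cdot\|$. Rotations preserve this norm, so $\|Sf\|\ge|\lambda|\,\|f\|$ for all $f$.

The Szeg\H{o} kernel
\[ k(z):=\frac{r^2}{r^2-\overline{z_0}\,z} \]
is holomorphic on all of $\D$, because $r^2>|z_0|$. For $|z|=r$ we have $\overline{k(z)}=z/(z-z_0)$, so Cauchy's formula gives $\langle g,k\rangle=g(z_0)$ for all $g\in\Hol(\D)$. In particular,
\[ \langle Sf,k\rangle=w(z_0)f(\beta z_0)=0\qquad(f\in\Hol(\D)). \]
Suppose that $\lambda f-Sf=k$ for some $f\in\Hol(\D)$. Then, by Pythagoras' theorem,
\[ |\lambda|^2\|f\|^2=\|Sf+k\|^2=\|Sf\|^2+\|k\|^2>\|Sf\|^2\ge|\lambda|^2\|f\|^2, \]
which is absurd. So $k$ is not in the range of $\lambda\Id-S$. By (\ref{eq:sim}), $hk$ is not in the range of $\lambda\Id-T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We know from (\ref{eq:jensen}) that $0<M_r<M_1$ for all $r\in(0,1)$. Hence Propositions~\ref{prop:out}~a) and~\ref{prop:in} give $\sigma(T)=\{|\lambda|<M_1\}$. The closed set $\sigma_W(T)$ contains $\sigma(T)$, so it contains $\{|\lambda|\le M_1\}$. By Proposition~\ref{prop:out}~b) it contains no other point.
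\end{proof}

\section{The Waelbroeck spectrum for weights without zeros}\label{sec:4}

The estimate (\ref{eq:power}) also gives the companion result \cite[Theorem 7.3]{ABCC}. As in that paper, we apply the upper bound to both $T$ and $T^{-1}$.

\begin{thm}\label{th:nozero}
Assume that $m$ has no zero in $\D$. Then
\[ \{\beta^nm(0):n\ge0\}\subset\sigma(T)\subset\sigma_W(T)=\{\lambda\in\C:|\lambda|=|m(0)|\}. \]
\end{thm}

\begin{proof}
Every $r$ is regular, and $M_r=|m(0)|$ by (\ref{eq:jensen}). So $\lambda\in\rho_W(T)$ for $|\lambda|>|m(0)|$, by Proposition~\ref{prop:out}. The inverse $(T^{-1}f)(z)=f(\overline\beta z)/m(\overline\beta z)$ is an operator of the same form, and its weight has geometric means $1/|m(0)|$. Hence (\ref{eq:power}) holds for $T^{-1}$ with any $b>1/|m(0)|$. For $|\lambda|<|m(0)|$, the series $-\sum_{n\ge0}\lambda^nT^{-n-1}f$ therefore converges in $\Hol(\D)$, locally uniformly in $\lambda$, and inverts $\lambda\Id-T$. These $\lambda$ also belong to $\rho_W(T)$.

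On the finite-dimensional quotient $\Hol(\D)/z^{n+1}\Hol(\D)$, with basis $1,z,\dots,z^n$, the operator $T$ induces a triangular matrix with diagonal $m(0),\beta m(0),\dots,\beta^nm(0)$. So $\beta^nm(0)\Id-T$ is not surjective. The points $\beta^nm(0)$ are dense in $|m(0)|\T$ and $\sigma_W(T)$ is closed, which completes the proof.
\end{proof}

\section{Elliptic automorphisms of infinite order}\label{sec:5}

Finally, let $\varphi$ be an automorphism of $\D$ with $\varphi(\alpha)=\alpha$ and $\varphi'(\alpha)=\beta$ for some $\alpha\in\D$, and let $Wf:=m\cdot(f\circ\varphi)$. We use the reduction of \cite[Section 8]{ABCC}. The involution $\psi(z)=(\alpha-z)/(1-\overline\alpha z)$ satisfies $(\psi\circ\varphi\circ\psi)(z)=\beta z$. So the topological isomorphism $f\mapsto f\circ\psi$ conjugates $W$ to the weighted rotation with weight $m\circ\psi$, and this preserves both spectra. Theorems~\ref{th:main} and~\ref{th:nozero} then give the following sharper form of \cite[Theorem 8.1]{ABCC}.

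\begin{cor}
One has $\sigma_W(W)=\overline{\sigma(W)}$. If $m$ has no zero in $\D$, this set is the circle $|m(\alpha)|\T$. Otherwise $\sigma(W)=\{\lambda\in\C:|\lambda|<R\}$, where
\[ R=\sup_{0<r<1}\exp\Big(\frac1{2\pi}\int_0^{2\pi}\log|m(\psi(re^{it}))|\,dt\Big)\in(0,\infty]. \]
\end{cor}

\begin{thebibliography}{9}

\bibitem{ABCC}
W.~Arendt, E.~Bernard, B.~C\'elari\`es and I.~Chalendar,
Spectral properties of weighted composition operators on $\Hol(\D)$ induced by rotations,
\emph{Indiana Univ. Math. J.} 72 (2023); arXiv:2108.08270. Statements and numbering are quoted from the arXiv version of August 2021.

\bibitem{Bonet}
J.~Bonet,
The spectrum of composition operators induced by a rotation in the space of all analytic functions on the disc,
arXiv:1906.03613.

\bibitem{CO}
I.~Chalendar and L.~Oger,
Linear dynamics of weighted composition operators on $\Hol(\D)$,
arXiv:2612.12767.

\bibitem{GZ}
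Y.-X.~Gao and Z.-H.~Zhou,
Spectra of weighted composition operators induced by automorphisms,
arXiv:1507.05773.

\bibitem{Ka78}
H.~Kamowitz,
The spectra of a class of operators on the disc algebra,
\emph{Indiana Univ. Math. J.} 27 (1978), 581--610.

\bibitem{KO}
A.~Kitover and M.~Orhon,
Spectrum of weighted composition operators. Part V. Spectrum and essential spectra of weighted rotation-like operators,
arXiv:1905.04801.

\bibitem{Ru}
W.~Rudin,
\emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, New York, 1987.

\end{thebibliography}

\end{document}
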